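\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A short proof that repeated bases minimize $p$-frame energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-frame energy of a square matrix $\bA$ with unit diagonal is
$\sum_{i\neq j}|A_{ij}|^p$. Glazyrin and Park proved that a matrix of order
$d+m$ and rank $d$ has energy at least $2m$, the value for a repeated
orthonormal basis, when $p\in[1,p_m]$. Here $p_m<1.17$, and $p_m\to1$ as
$m\to\infty$. We deduce their theorem from a one-line estimate for orthogonal
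projections and one application of H\"older's inequality. The proof gives the
larger interval $[1,3/2]$ for every $m$. We also give short proofs of stronger
forms of their general lower bound and of their theorem on planar
configurations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a real $N\times N$ matrix $\bA=(A_{ij})$, not necessarily symmetric,
whose diagonal entries equal $1$ and whose rank is at most $d$. For $p>0$, its
\emph{$p$-frame energy} is
$$E_p(\bA)=\sum_{i\neq j}|A_{ij}|^p.$$
The motivating examples are Gram matrices of $N$ unit vectors in $\R^d$. A
\emph{repeated orthonormal basis} consists of the first $N$ terms of the
periodic sequence $e_1,\dots,e_d,e_1,\dots$. If $N=d+m$ with $m\leq d$, its
energy is $2m$ for every $p$.

Ehler and Okoudjou \cite{EO} showed that repeated orthonormal bases are optimal
among systems of unit vectors when $p<2$ and $d$ divides $N$. The main theorem
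of Glazyrin and Park \cite[Theorem 3.2]{GP} treats $N=d+m$ with $1\leq m<d$. It
states that every matrix of rank $d$ as above satisfies
\begin{equation}\label{eq:GP}
E_p(\bA)\geq 2m\qquad\text{for}\qquad
1\leq p\leq p_m=2\log\tfrac{2m+1}{2m}\Big/\log\tfrac{m+1}{m}.
\end{equation}
Their proof starts from the idea, due to Bukh and Cox \cite{BC}, of attaching a
tight frame to the kernel of $\bA$. Estimating each row separately leads them
to a nonconvex minimization problem in $N$ variables. They reduce it to two
families of candidates using the inequalities of Karamata and Jensen, and then
analyze the critical points within each family.

Two special cases have since been taken further. For $m=1$, Xu and Xu \cite{XX}
found the minimizers for all $p\in(0,2)$ by solving a different nonconvex
problem. In particular, they extended \eqref{eq:GP} to $p\leq\log3/\log2$ in
that case. For $p=1$, Lavi \cite[Theorem 5.4]{La} obtained the exact minimum for
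all $N$ and $d$ as an application of a packing theorem in normed spaces.

In this note we prove \eqref{eq:GP} with no auxiliary minimization problem, no
calculus, and no case analysis. We keep the passage to the kernel, and we apply
H\"older's inequality to all entries at once. The latter step also has
precedents: it is the approach of \cite{XX} for a one-dimensional kernel, and
Glazyrin \cite{Gl} likewise bounds energies through moments of the dual frame.
Our contribution is the observation that the \emph{third} moment of the
off-diagonal entries of a projection has an immediate sharp bound, and that this
bound yields \eqref{eq:GP} on all of $[1,3/2]$.

The whole proof consists of Lemma \ref{lem:cube} and Theorem \ref{thm:main}. As
in \cite{GP}, it applies equally to complex and quaternionic matrices. The
remaining material is supplementary. The rest of Section \ref{sec:bounds}
describes the minimizers and improves the general bound
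\cite[Theorem 3.1]{GP}. Section \ref{sec:all} extends the planar result
\cite[Theorem 4.2]{GP} to all dimensions, and Section \ref{sec:disc} comments on
the exponents.

\section{An auxiliary estimate for projections}\label{sec:aux}

Let $\bP$ be an $N\times N$ orthogonal projection matrix of rank $m$, and write
$t_i=P_{ii}\geq0$. Since $\bP$ has trace $m$, is positive semidefinite, and
satisfies $\bP^2=\bP$, we have
\begin{equation}\label{eq:proj}
\sum_i t_i=m,\qquad
|P_{ij}|\leq\sqrt{t_it_j}\leq\frac{t_i+t_j}{2},\qquad
\sum_{j:\,j\neq i}|P_{ij}|^2=t_i(1-t_i)\leq\frac14.
\end{equation}

\begin{lemma}\label{lem:cube}
For any orthogonal projection $\bP$ of rank $m\geq1$ and any $3\leq q\leq\infty$,
$$\Big(\sum_{i\neq j}|2P_{ij}|^q\Big)^{1/q}\leq(2m)^{1/q}.$$
For $q=\infty$ this is read as $\max_{i\neq j}|2P_{ij}|\leq1$.
\end{lemma}

\begin{proof}
The last relation in \eqref{eq:proj} gives $|2P_{ij}|\leq1$ for $i\neq j$, so it
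suffices to treat $q=3$. By \eqref{eq:proj} and the symmetry $|P_{ij}|=|P_{ji}|$,
\begin{equation}\label{eq:cube}
\sum_{i\neq j}|P_{ij}|^3
\leq\sum_{i\neq j}\frac{t_i+t_j}{2}\,|P_{ij}|^2
=\sum_i t_i\sum_{j:\,j\neq i}|P_{ij}|^2
\leq\frac m4.
\end{equation}
Multiplying by $8$ gives the claim.
\end{proof}

\section{Lower bounds for the $p$-frame energy}\label{sec:bounds}

We apply the lemma to the projection onto the kernel of $\bA$. Up to scaling,
this projection is the Gram matrix of the tight frame used in \cite{BC,GP}.

\begin{theorem}\label{thm:main}
Let $m\geq1$, and let $\bA$ be a $(d+m)\times(d+m)$ matrix with unit diagonal
and rank at most $d$. Then
$$E_p(\bA)\geq2m\qquad\text{for all }1\leq p\leq\tfrac32.$$
\end{theorem}

\begin{proof}
Let $\bP$ be the orthogonal projection onto an $m$-dimensional subspace of
$\ker\bA$. The diagonal entries of $\bA\bP=0$ give
$P_{ii}=-\sum_{j:\,j\neq i}A_{ij}P_{ji}$. The exponent $q$ defined by
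$\frac1p+\frac1q=1$ lies in $[3,\infty]$. Summing over $i$, and using H\"older's
inequality and Lemma \ref{lem:cube}, we get
\begin{equation}\label{eq:holder}
2m=-\sum_{i\neq j}A_{ij}\cdot2P_{ji}
\leq E_p(\bA)^{1/p}\Big(\sum_{i\neq j}|2P_{ij}|^q\Big)^{1/q}
\leq E_p(\bA)^{1/p}\,(2m)^{1/q}.
\end{equation}
Hence $E_p(\bA)^{1/p}\geq(2m)^{1/p}$.
\end{proof}

Theorem \ref{thm:main} contains \eqref{eq:GP} because $p_m\leq3/2$. Indeed, with
$u=1/m\leq1$, this is the inequality
$$\left(1+\tfrac u2\right)^4
=1+2u+\tfrac32u^2+\tfrac12u^3+\tfrac1{16}u^4\leq(1+u)^3.$$

Glazyrin and Park also remark that the minimizer is unique in their range. This
can be read off from the proof above, on the whole interval.

\begin{corollary}\label{cor:unique}
Equality holds in Theorem \ref{thm:main} if and only if $m\leq d$ and $\bA$ is
the Gram matrix of a repeated orthonormal basis, up to the order and the signs
of the vectors.
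\end{corollary}

\begin{proof}
Such Gram matrices have energy $2m$. Conversely, suppose $E_p(\bA)=2m$, so that
equality holds throughout \eqref{eq:holder}. We claim that $|P_{ij}|=1/2$
whenever $i\neq j$ and $A_{ij}\neq0$. For $p=1$ this is immediate. For $p>1$,
equality in H\"older's inequality gives $P_{ij}\neq0$, and so $t_i,t_j>0$. Both
inequalities in \eqref{eq:cube} must also be equalities. The second gives
$t_i=t_j=1/2$, and the first then gives $|P_{ij}|=1/2$.

By \eqref{eq:proj}, each row of $\bP$ has at most one off-diagonal entry of
modulus $1/2$. After reordering the indices, $\bA$ is therefore block diagonal
with blocks of order at most $2$. At least $m$ blocks are singular. Each of
these has off-diagonal entries $a$ and $a^{-1}$ for some $a\neq0$, and
contributes $|a|^p+|a|^{-p}\geq2$ to the energy. Thus there are exactly $m$
singular blocks, each has $|a|=1$, and all other off-diagonal entries of $\bA$
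vanish.
\end{proof}

Changing the exponent in \eqref{eq:cube} gives a bound for the remaining values
of $p<2$.

\begin{theorem}\label{thm:gen}
Let $3/2\leq p<2$, and let $\bA$ be an $N\times N$ matrix with unit diagonal and
rank at most $d$. Then
$$E_p(\bA)\geq\frac{N-d}{c_p},\qquad\text{where }c_p=(2-p)^{2-p}(p-1)^{p-1}.$$
\end{theorem}

\begin{proof}
We may assume $m=N-d\geq1$. Take $\bP$ as in the proof of Theorem
\ref{thm:main}, and let $q=p/(p-1)>2$. On $[0,1]$, the function
$\big(t^{q-2}(1-t)\big)^{p-1}=t^{2-p}(1-t)^{p-1}$ attains its maximum $c_p$ at
$t=2-p$. Since $|P_{ij}|\leq\sqrt{t_it_j}$, we obtain
$$\sum_{i\neq j}|P_{ij}|^q
\leq\sum_{i\neq j}\frac{t_i^{q-2}+t_j^{q-2}}{2}\,|P_{ij}|^2
=\sum_i t_i\cdot t_i^{q-2}(1-t_i)\leq m\,c_p^{1/(p-1)}.$$
The H\"older step in \eqref{eq:holder} now gives
$m^p\leq E_p(\bA)\,m^{p-1}c_p$.
\end{proof}

The general bound of \cite[Theorem 3.1]{GP} is $E_p(\bA)\geq(N-d)/g_p$ for
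$1\leq p<2$, where
$$g_p=\tfrac12\,p^{p/2}(2-p)^{1-p/2}=\max_{0\leq t\leq1}t^{1-p/2}(1-t)^{p/2}.$$
The choice $t=1/2$ shows that $g_p\geq1/2$. For $p\geq3/2$, the choice $t=2-p$
shows that $g_p\geq c_p\big(\frac{p-1}{2-p}\big)^{1-p/2}\geq c_p$. Theorems
\ref{thm:main} and \ref{thm:gen} therefore imply that bound on its whole range.

\section{Minimizing energy for any number of vectors}\label{sec:all}

In this section we restrict to Gram matrices and let $N$ be arbitrary. For
$d=2$, repeated orthonormal bases are optimal when $p\leq1.3$ by
\cite[Theorem 4.2]{GP}. Ben Av, Chen, Goldberger, Kang, and Okoudjou
\cite{BCGKO} extended this to $p\leq\log3/\log2$. Both proofs use the geometry
of the circle. We use instead a rank inequality of Fan and Hoffman \cite{FH},
which is \eqref{eq:FH} below, and we include its proof.

\begin{theorem}\label{thm:all}
Let $\bA$ be the Gram matrix of $N=kd+m$ unit vectors in $\R^d$, where $k\geq1$
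and $0\leq m<d$. Then for $0<p\leq\frac{2k}{k+1}$,
$$E_p(\bA)\geq dk(k-1)+2km,$$
which is the energy of the repeated orthonormal basis.
\end{theorem}

\begin{proof}
Let $a_i$ be the $i$th column of $\bA$, let $r_i=\|a_i\|^2$, and let $\bQ$ be
the orthogonal projection onto the column space of $\bA$. If $e_i$ is the $i$th
coordinate vector of $\R^N$, then
$1=\langle e_i,a_i\rangle^2=\langle\bQ e_i,a_i\rangle^2\leq Q_{ii}r_i$. Hence
\begin{equation}\label{eq:FH}
\sum_i\frac1{r_i}\leq\operatorname{tr}\bQ\leq d.
\end{equation}
We claim that for each $i$, with the diagonal term included in the sum,
\begin{equation}\label{eq:column}
\sum_{j=1}^N|A_{ji}|^p\geq2k+1-\frac{k(k+1)}{r_i}.
\end{equation}

The numbers $b_j=A_{ji}^2$ lie in $[0,1]$ and have sum $r=r_i$, and the left
side of \eqref{eq:column} is $\sum_jb_j^{p/2}\geq r$. If $r\notin(k,k+1)$, the
claim follows from $(r-k)(r-k-1)\geq0$.

Otherwise write $r=k+s$ with $0<s<1$. The concave function $\sum_jb_j^{p/2}$
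attains its minimum over the polytope $\{b\in[0,1]^N:\sum_jb_j=r\}$ at a vertex.
The nonzero coordinates of a vertex are $k$ ones and one $s$. The
arithmetic--geometric mean inequality gives $s^{1/(k+1)}\leq\frac{k+s}{k+1}$, so
$$\sum_jb_j^{p/2}\geq k+s^{p/2}\geq k+s^{k/(k+1)}
\geq k+\frac{(k+1)s}{k+s}=2k+1-\frac{k(k+1)}{r}.$$
This proves \eqref{eq:column}. Summing over $i$ and using \eqref{eq:FH}, we get
$$E_p(\bA)\geq2kN-k(k+1)d=dk(k-1)+2km.$$
The repeated basis has energy $(d-m)k(k-1)+m(k+1)k$, which is the same number.
\end{proof}

\begin{corollary}\label{cor:all}
For all $N$ and $d$ and all $0<p\leq4/3$, the repeated orthonormal basis
minimizes $E_p$ among systems of $N$ unit vectors in $\R^d$.
\end{corollary}

\begin{proof}
For $N\leq d$ its energy is zero. For $d<N<2d$, apply Theorem \ref{thm:main} and
note that the energy of a Gram matrix of unit vectors is nonincreasing in $p$.
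For $N\geq2d$, apply Theorem \ref{thm:all} with $k\geq2$.
\end{proof}

Since $4/3>1.3$, the case $d=2$ contains \cite[Theorem 4.2]{GP}.

\section{Discussion}\label{sec:disc}

The reduction in \cite{GP} uses only the first and last relations in
\eqref{eq:proj}. The middle one couples different rows: an entry $P_{ij}$ can be
large only if the corresponding diagonal entries are large on average. Keeping
this information removes the nonconvex problem, and with it the dependence of
the exponent on $m$.

For $1\leq m<d$, the endpoint $3/2$ in Theorem \ref{thm:main} cannot be raised
beyond $\log3/\log2\approx1.585$. To see this, replace one doubled vector and
one single vector of the repeated basis by three unit vectors at mutual angles
$2\pi/3$ in the same plane. The energy changes by $6\cdot2^{-p}-2$, which is
negative for $p>\log3/\log2$. By \cite{XX}, this is the exact threshold when
$m=1$. Our argument does not decide whether it is the threshold for every $m$.

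For $N=kd+m$, Glazyrin and Park conjecture that the threshold for optimality of
the repeated basis depends only on $k$ and tends to $2$ as $k\to\infty$
\cite[Conjecture 5.1]{GP}. Theorem \ref{thm:all} gives optimality up to
$2-\frac2{k+1}$, uniformly in $d$ and $m$, as the second assertion predicts. It
does not address the first.

\begin{thebibliography}{BCGKO}

\bibitem[BCGKO]{BCGKO}
R.~Ben Av, X.~Chen, A.~Goldberger, S.~Kang, and K.~A. Okoudjou,
\emph{Phase transitions for the minimizers of the $p^{th}$ frame potentials in
$\R^2$}, arXiv:2212.04444.

\bibitem[BC]{BC}
B.~Bukh and C.~Cox,
\emph{Nearly orthogonal vectors and small antipodal spherical codes},
Israel J. Math. \textbf{238} (2020), 359--388.

\bibitem[EO]{EO}
M.~Ehler and K.~A. Okoudjou,
\emph{Minimization of the probabilistic $p$-frame potential},
J. Statist. Plann. Inference \textbf{142} (2012), 645--659.

\bibitem[FH]{FH}
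K.~Fan and A.~J. Hoffman,
\emph{Lower bounds for the rank and location of the eigenvalues of a matrix},
National Bureau of Standards Applied Mathematics Series \textbf{39} (1954),
117--130.

\bibitem[Gl]{Gl}
A.~Glazyrin,
\emph{Moments of isotropic measures and optimal projective codes},
arXiv:1904.11159.

\bibitem[GP]{GP}
A.~Glazyrin and J.~Park,
\emph{Repeated minimizers of $p$-frame energies},
SIAM J. Discrete Math. \textbf{34} (2020); arXiv:1901.06096.

\bibitem[La]{La}
Y.~Lavi,
\emph{Vector packing and sharp bounds for matrices of bounded rank},
arXiv:2612.02539.

\bibitem[XX]{XX}
Zhiqiang Xu and Zili Xu,
\emph{The minimizers of the $p$-frame potential},
arXiv:1907.10861.

\end{thebibliography}

\end{document}
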